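\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\oX}{\overline X}
\newcommand{\oO}{\overline O}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On the automorphism group of a projective Deligne--Lusztig variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple group of adjoint type over $\F_q$, and let $\oX(w)\ne G/B$ be the closure of an irreducible Deligne--Lusztig variety. Suppose that $G$ is split and $q\geq3$ ($q\geq4$ in type $G_2$). We prove that the automorphisms of $\oX(w)$ preserving a polarisation coming from $G/B$ form the group $G(\F_q)\rtimes\Omega_w$, where $\Omega_w$ consists of the diagram automorphisms fixing $w$. If $w$ lies above the longest element of every standard parabolic subgroup of rank two, this is the whole automorphism group, and $\oX(w)$ determines $G$, $q$ and $w$. Without this condition the automorphism group can be infinite. We obtain an extension theorem for non-split groups. For all $G$ and $q$, we also show that an equivariant morphism of Deligne--Lusztig varieties of equal dimension through which Frobenius factors is a cyclic shift.
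\end{abstract}
\maketitle

\section{Introduction}

Recall that every automorphism of the flag variety $\cB=G/B$ of a simple group $G$ of adjoint type comes from an automorphism of $G$ (see \cite{De}). One would like to know which subvarieties of $\cB$ share this property. Kannan \cite{Ka} proved it for the identity component of the automorphism group of a smooth complex Schubert variety of simply laced type. Richmond and Slofstra \cite{RS} classified the Schubert varieties in $\cB$ up to isomorphism.

A Schubert variety is defined by bounding the position of a point $x\in\cB$ relative to a fixed point. Suppose that $G$ is defined over $\F_q$, with Frobenius map $F$. If the fixed point is replaced by $F(x)$, we obtain the closure $\oX(w)$ of a Deligne--Lusztig variety $X(w)$. It has the singularities of a Schubert variety, but its visible symmetries form the finite group $G^F$. So the method of vector fields used in \cite{Ka} does not detect them. In this paper we study the automorphism and isomorphism problems for $\oX(w)$.

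Let $w$ have full support, so that $\oX(w)$ is irreducible. Let $\Omega_w$ be the group of automorphisms of the Dynkin diagram which commute with $F$ and fix $w$, and put $A_w=G^F\rtimes\Omega_w$. We call $w$ \emph{thick} if it lies above the longest element of $W_J$ whenever $J$ is a union of at most two $F$-orbits of simple reflections. For $PGL_m$, the proportion of thick elements tends to $1$ as $m$ grows (see Remark \ref{r:thick}). We use the condition
\begin{equation}\tag{$*$}
q\geq3,\ \text{ and }\ q\geq4\ \text{ if $G$ has type }G_2 .
\end{equation}
Further notation is in section 2.

\begin{theorem}[see Theorems \ref{t:iso} and \ref{t:aut}]
Assume that $G$ is split, that $(*)$ holds, and that $w\neq w_0$ has full support. Then we have
\begin{enumerate}
\item For every ample line bundle on $\cB$, the stabiliser of its numerical class in $\Aut(\oX(w))$ is $A_w$.
\item Every finite subgroup of $\Aut(\oX(w))$ containing $G^F$ lies in $A_w$.
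\item If $w$ is thick, then $\Aut(\oX(w))=A_w$. In this case every isomorphism from $\oX(w)$ to a variety $\oX(w')$ attached to a split simple adjoint group $G'$ comes from an isomorphism $G\to G'$ over $\F_q$ carrying $w$ to $w'$.
\end{enumerate}
\end{theorem}

\begin{theorem}[see Theorem \ref{t:twisted}]
Assume that $(*)$ holds and that $w$ is thick, with $G$ not necessarily split. Then every automorphism of $\oX(w)$ comes from an automorphism of $G$.
\end{theorem}

Earlier work in arbitrary rank concerns the open variety attached to a Coxeter element. R\'emy, Thuillier and Werner \cite{RTW} found the automorphisms of Drinfeld's half-space, and Langer \cite{La} studied its endomorphisms. Muller \cite{Mu} treated all Coxeter elements, provided that no edge of the Dynkin diagram has multiplicity $q$. These results describe the automorphisms of $\oX(w)$ which preserve the boundary $\oX(w)\setminus X(w)$. A general automorphism need not preserve the boundary, and $\Aut(\oX(w))$ can be infinite already for $PGL_3$ (see Remark \ref{r:infinite}). We therefore have to find the building of $G^F$ inside the projective variety itself. Once it is found, we use Tits's theorem as in \cite{Mu}. We return from the building to the variety by the following result.

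\begin{theorem}[see Theorem \ref{t:rigid}]
Assume $(*)$. A morphism $\oX(w)\to\cB$ which is the inclusion on the strata of dimension at most one is the inclusion.
\end{theorem}

There are also inseparable morphisms between Deligne--Lusztig varieties. These are the cyclic shifts $X(uv)\to X(vF(u))$ of \cite[Theorem 1.6]{DL}, from which the braid monoid actions of \cite{BM} and \cite{DM} are built. Frobenius factors through each of them. We prove the converse, with no condition on $q$ or on the form of $G$.

\begin{theorem}[see Theorem \ref{t:shift}]
Let $w,w'$ have full support and equal length. Every $G^F$-equivariant morphism $X(w)\to X(w')$ through which $F$ factors is a cyclic shift.
\end{theorem}

Section 2 fixes notation and collects known facts. In section 3 we prove the rigidity theorem by comparing degrees with orders of vanishing, and we recover the rational points of $\oX(w)$ from the lines that it contains. Section 4 contains the results on automorphisms. In section 5 we identify the top differential forms on $X(w)$ fixed by the Cartier operator. In section 6 we use their traces to show that the degree of a factor $f$ of Frobenius measures the distance from $x$ to $f(x)$.

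\section{Notation and Preliminaries}

We refer to \cite{Ja} for algebraic groups, to \cite{Ti} for buildings and to \cite{DL} for Deligne--Lusztig varieties. All varieties and morphisms are over $k=\overline{\F}_p$, and $\Aut$ denotes the abstract group of automorphisms over $k$.

Let $G$ be a simple group of adjoint type with an $\F_q$-structure. Let $T\subset B$ be an $F$-stable maximal torus and Borel subgroup. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. The roots of $U$ are positive. Let $(W,S)$ be the Weyl group, with length function $\ell$. For $J\subset S$, let $w_J$ be the longest element of $W_J$, and put $w_0=w_S$ and $N=\ell(w_0)$. The \emph{support} of $u\in W$ is the smallest $F$-stable $J$ with $u\in W_J$. For $s\in S$, let $\alpha_s$ and $\omega_s$ be the simple root and the fundamental weight, and put $\rho=\sum\omega_s$.

For $x,y\in\cB$, let $\pos(x,y)\in W$ be their relative position. Its length is their \emph{distance}. A \emph{block of type $J$} is a fibre of $\cB\to G/P_J$. It is \emph{rational} if it is $F$-stable. A block of type $\{s\}$ is an \emph{$s$-line}. We use two standard facts (see \cite[3.19]{Ti}). First, a block contains a unique point nearest to a given point of $\cB$, called its projection. Second, let $R_1,R_2$ be blocks of types $J_1,J_2$, and let $v$ be the shortest element of $\pos(R_1,R_2)$. Then the points of $R_1$ in position $v$ with some point of $R_2$ form a block of type $J_1\cap vJ_2v^{-1}$.

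For a weight $\lambda$, let $\cL(\lambda)$ be the line bundle on $\cB$ of degree $\langle\lambda,\alpha_s^\vee\rangle$ on $s$-lines. We have $F^*\cL(\lambda)=\cL(q\tau\lambda)$ for a diagram automorphism $\tau$, which is trivial if $G$ is split. For a closed subvariety $Y\subset\cB$, let $N^1(Y)$ be the space of $\mathbb Q$-line bundles modulo numerical equivalence. We write $\lambda$ also for the class of $\cL(\lambda)$ in $N^1(Y)$, and we call the rational multiples of these classes \emph{homogeneous}. The curves of degree one with respect to $\rho$ are exactly the lines.

Put
\[
O(u)=\{(x,y):\pos(x,y)=u\},\qquad X(u)=\{x:\pos(x,Fx)=u\},
\]
and let $\oO(u)$ and $\oX(u)$ be the closures. The variety $X(u)$ is smooth of dimension $\ell(u)$, and $\oX(u)=\bigcup_{v\le u}X(v)$. The inverse image of $\oX(u)$ in $G$ is the inverse image of $\overline{BuB}$ under the \'etale map $g\mapsto g^{-1}F(g)$. In particular $\oX(u)$ is normal. If $u$ has support $J$, the irreducible components of $\oX(u)$ are its intersections with the rational blocks of type $J$ (see \cite{BR}), and $G^F$ permutes them transitively.

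We call these closed components \emph{strata}. For a stratum $Z\subset\oX(u)$ of dimension $\ell(u)$, let $\partial Z=Z\setminus X(u)$, with its reduced structure. An intersection of strata is a union of strata. Rational blocks are strata. If $G$ is split, the strata of dimension one are the rational lines.

Let $C(u)$ be the set of positive roots $\gamma$ with $\ell(us_\gamma)=\ell(u)-1$. The sections in the next lemma are those of \cite[\S9]{DL}.

\begin{lemma}\label{l:hasse}
Let $u\in W$ and let $\lambda$ be a weight. Then we have
\begin{enumerate}
\item The line bundle $\cL(-u\lambda)\boxtimes\cL(\lambda)$ on $\oO(u)$ has a rational section $h_{u,\lambda}$ with divisor $\sum_{\gamma\in C(u)}\langle\lambda,\gamma^\vee\rangle\,\oO(us_\gamma)$.
\item Suppose that $h_{u,\lambda}$ is regular. Then $\lambda-u\lambda$ is a sum of positive roots. Let $a$ be the least number of terms in such a sum. Then $h_{u,\lambda}$ lies in the $a$-th power of the ideal of the diagonal. If $a=0$, it does not vanish on the diagonal.
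\item On $\oX(u)$, the line bundle $\cL(q\tau\lambda-u\lambda)$ has a rational section with divisor $\sum_{\gamma\in C(u)}\langle\lambda,\gamma^\vee\rangle\,\oX(us_\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\oO(u)=G\times^BX_u$, where $X_u=\overline{BuB}/B$. On the open orbit $O(u)$ the line bundle has a non-zero section invariant under the simply connected cover of $G$. Its divisor is given by Chevalley's formula on $X_u$. This proves (1).

Trivialise $\cL(\lambda)$ on the chart $U^-B/B$ by a $U^-$-invariant section. On the intersection of $X_u$ with this chart, a regular $h_{u,\lambda}$ becomes a $T$-eigenfunction. It is the restriction of a polynomial in the root coordinates, homogeneous of degree $\lambda-u\lambda$ when the coordinate of $U_{-\alpha}$ is given degree $\alpha$. This proves (2).

For (3), pull $h_{u,\lambda}$ back by $x\mapsto(x,Fx)$. The multiplicities are unchanged because $g\mapsto g^{-1}F(g)$ is \'etale.
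\end{proof}

The operator $q\tau-u$ is invertible over $\mathbb Q$. So Lemma \ref{l:hasse}(3) shows that \emph{every homogeneous class on $\oX(u)$ is represented by a rational combination of the boundary divisors $\oX(us_\gamma)$}.

We also need the Hodge index theorem (see \cite[Theorem 9.6.3]{Kl}) and the Khovanskii--Teissier inequalities (see \cite[\S1.6]{Lz}). Both hold in every characteristic.

\begin{lemma}\label{l:hodge}
Let $Z$ be an irreducible projective variety of dimension $m\geq2$, and let $A,H\in N^1(Z)$ be ample. Then we have
\begin{enumerate}
\item If $\xi\in N^1(Z)$ and $\xi A^{m-1}=\xi^2A^{m-2}=0$, then $\xi=0$.
\item The sequence $H^iA^{m-i}$, $0\le i\le m$, is log-concave.
\end{enumerate}
\end{lemma}

Finally we state the case of Tits's theorem that we use (see \cite[Theorems 3.21 and 5.8, and 5.7.3]{Ti}).

\begin{lemma}\label{l:tits}
Let $G,G'$ be split simple groups of adjoint type over $\F_q$, with $G$ of rank at least two. Consider a bijection $\cB^F\to\cB'^F$ under which the sets of rational points on rational lines correspond. It is induced by the composite of a $p^j$-th power Frobenius isogeny, with $1\le p^j<q$, and an isogeny $\psi$ defined over $\F_q$ of one of the following kinds:
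\begin{enumerate}
\item $\psi$ is an isomorphism.
\item The Dynkin diagram has an edge of multiplicity $p$, and $\psi$ is purely inseparable, of degree $1$ on long root subgroups and degree $p$ on short ones.
\end{enumerate}
\end{lemma}

\section{Line bundles and lines on $\oX(w)$}

In this section $w$ has full support, $Y=\oX(w)$ and $n=\ell(w)$. We first show that the boundary of a stratum has larger degree than any root.

Let $Z$ be a component of $\oX(u)$, of dimension $m\geq1$. We measure degrees on $Z$ by intersecting with $\rho^{m-1}$. Let $\delta(\lambda)$ be the degree of $\cL(\lambda)$. For $\gamma\in C(u)$, let $d_\gamma>0$ be the degree of $Z\cap\oX(us_\gamma)$. Then $d=\sum d_\gamma$ is the degree of $\partial Z$.

\begin{lemma}\label{l:degree}
If $(*)$ holds, then $\delta(\alpha)<d$ for every root $\alpha$.
\end{lemma}
\begin{proof}
Let $M$ be the maximum of $\delta$ on the roots, and suppose that $M\geq d$. Condition $(*)$ says that $\langle\alpha,\gamma^\vee\rangle\le q-1$ for all roots $\alpha,\gamma$. Let $\alpha$ be a root with $\delta(\tau\alpha)=M$. By Lemma \ref{l:hasse}(3),
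\[
(q-1)M\le qM-\delta(u\alpha)=\sum_{\gamma\in C(u)}\langle\alpha,\gamma^\vee\rangle d_\gamma\le(q-1)d\le(q-1)M .
\]
So equality holds throughout. Hence $\delta(u\alpha)=M$, and $\langle\alpha,\gamma^\vee\rangle>0$ for all $\gamma\in C(u)$.

Let $\lambda$ be the sum of all such roots $\alpha$. Both $u\lambda$ and $\tau\lambda$ equal the sum of the roots of degree $M$. Therefore $\lambda-u\lambda=\lambda-\tau\lambda$ has height zero. By Lemma \ref{l:hasse}(1), the section $h_{u,\lambda}$ is regular and vanishes on each $\oO(us_\gamma)$, hence on the diagonal. This contradicts Lemma \ref{l:hasse}(2).
\end{proof}

\begin{theorem}\label{t:rigid}
Assume $(*)$. Let $\phi:Y\to\cB$ be a morphism which is the inclusion on all strata of dimension at most one. Then $\phi$ is the inclusion.
\end{theorem}
\begin{proof}
Let $Z\subset Y$ be a stratum of dimension $m\geq2$. By induction we may assume that $\phi$ is the inclusion on $\partial Z$. The class $\rho$ on $Z$ is represented by a divisor supported on $\partial Z$. Since $m\geq2$, the degree of a line bundle on $Z$ therefore depends only on its restriction to $\partial Z$. In particular $\phi^*\cL(\rho)$ has degree $\delta(\rho)$.

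Let $v=\pos(x,\phi(x))$ for general $x\in Z$, and suppose that $v\neq1$. Write $\rho-v\rho$ as a sum of $a$ positive roots, with $a\geq1$ minimal. The pull back of $h_{v,\rho}$ by $x\mapsto(x,\phi(x))$ is a non-zero regular section of a line bundle of degree $\delta(\rho-v\rho)$. This map sends $\partial Z$ into the diagonal. So by Lemma \ref{l:hasse}(2) the section vanishes to order at least $a$ along $\partial Z$. With Lemma \ref{l:degree}, we obtain
\[
ad\le\delta(\rho-v\rho)<ad .
\]
Thus $v=1$, and $\phi$ is the inclusion on $Z$.
\end{proof}

The rest of this section holds for all $q$.

\begin{lemma}\label{l:NS}
\begin{enumerate}
\item If $G$ is split, every $G^F$-invariant class in $N^1(Y)$ is homogeneous.
\item If $w$ is thick, every class in $N^1(Y)$ is homogeneous.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (1):} The variety $\{g\in G:g^{-1}F(g)\in U\dot uU\}$ is a $U$-torsor over a finite \'etale cover of $X(u)$, and its quotient by $G^F$ is an affine space. Hence the $G^F$-invariant $\ell$-adic cohomology of $X(u)$ vanishes in positive degrees. By Poincar\'e duality, $H^2_c(X(u))^{G^F}=0$ if $\ell(u)\geq2$. It follows that $H^2(Y)^{G^F}$ injects into the cohomology of the union of the rational lines.

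Given an invariant class, subtract a homogeneous one so that it has degree zero on all rational lines. Average a $\mathbb Q$-line bundle representing it over $G^F$. The first Chern class of the average vanishes, so the class is zero.

\emph{Proof of (2):} The variety $Y$ contains all rational blocks whose type is a union of at most two $F$-orbits. Let $\xi\in N^1(Y)$. On each of these blocks $\xi$ has constant degree on the $s$-lines. The building of $G^F$ is connected, so the degree of $\xi$ on the $s$-line through a rational point does not depend on the point. After subtracting a homogeneous class, we may therefore assume that $\xi$ vanishes on all these blocks. They contain all strata of dimension at most two.

Let $Z$ be a stratum of dimension $m\geq3$, and assume that $\xi$ vanishes on $\partial Z$. Represent one factor $\rho$ by a divisor supported on $\partial Z$. This gives $\xi\rho^{m-1}=\xi^2\rho^{m-2}=0$ on $Z$. By Lemma \ref{l:hodge}(1), $\xi$ vanishes on $Z$. We conclude by induction on $m$.
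\end{proof}

In the next two lemmas $G$ is split and $w\neq w_0$. Thus $G$ has rank at least two, $n\geq2$, and $Y$ contains all rational lines. Let $G'$ be a split simple group of adjoint type over a finite field of characteristic $p$. Let $Y'=\oX(w')\subset\cB'$, where $w'$ has full support.

\begin{lemma}\label{l:rho}
Let $\phi:Y\to Y'$ be an isomorphism which pulls back some ample homogeneous class to a homogeneous class. Then $\phi^*\rho'=\rho$. In particular $\phi$ and $\phi^{-1}$ map lines to lines.
\end{lemma}
\begin{proof}
Let $\lambda$ be any ample homogeneous class on $Y$. By repeated use of Lemma \ref{l:hasse}(3), the one-cycle $\lambda^{n-1}$ is numerically equivalent to $\sum_{s\in S}c_s[\oX(s)]$ for some $c_s\in\mathbb Q$. Since $\omega_s\lambda^{n-1}>0$, we have $c_s>0$.

The class $H=\phi^*\rho'$ is that of an ample line bundle, so it has degree at least one on every rational line. Hence
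\[
H\lambda^{n-1}\geq\rho\lambda^{n-1},
\]
with equality if and only if $H$ has degree one on every rational line.

Choose $\lambda$ to be the pull back of a homogeneous class. The same argument on $Y'$ gives the opposite inequality. So $H$ has degree one on all rational lines of $Y$, and $\phi_*\rho$ has degree one on all rational lines of $Y'$. Now apply the equality criterion with $\rho$ on $Y$ and with $\rho'$ on $Y'$. We get $H\rho^{n-1}=\rho^n$ and $H^{n-1}\rho=H^n$. By Lemma \ref{l:hodge}(2), all the numbers $H^i\rho^{n-i}$ are equal. Lemma \ref{l:hodge}(1), applied to $H-\rho$, completes the proof.
\end{proof}

\begin{lemma}\label{l:points}
Let $\phi:Y\to Y'$ be an isomorphism such that $\phi$ and $\phi^{-1}$ map lines to lines. Then $\phi(\cB^F)=\cB'^F$.
\end{lemma}
\begin{proof}
For a closed subset $Z\subset Y$, let $L_s(Z)$ be the union of the $s$-lines contained in $Z$. It is closed.

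\emph{Step 1.} We show that if $Z$ is a component of $\oX(u)$, then
\[
L_s(Z)=Z\cap\bigcup\{\oX(v):v\le u,\ sv<v,\ vs<v\}.
\]
Each $\oX(v)$ on the right is a union of $s$-lines. Conversely, let $L\subset Z$ be an $s$-line. On $L\times F(L)$ the relative position runs over a double coset of $\{1,s\}$. It equals the longest element $v$ of this double coset outside a curve of bidegree $(1,1)$. That curve does not contain the graph of $F$, which has degree $q>1$ over $F(L)$. Hence $L\subset\oX(v)$ and $v\le u$.

Call an irreducible closed set $Z$ \emph{terminal} if every $L_s(Z)$ is either $Z$ or empty. Blocks are terminal. If a component of $\oX(u)$ is terminal, the formula shows that $su<u$ for every $s\le u$. Then $u=w_J$ for some $J$. So the terminal strata are exactly the rational blocks.

\emph{Step 2.} For disjoint closed sets $R_1,R_2\subset Y$, let $E(R_1,R_2)$ be the set of points of $R_1$ which lie on a line contained in $Y$ and meeting $R_2$. Suppose that $R_1,R_2$ are rational blocks of types $J_1,J_2$, and that this set is not empty. Then the shortest element of $\pos(R_1,R_2)$ is a simple reflection $t$, and
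\[
E(R_1,R_2)=R_0\cap L_t(Y),
\]
where $R_0\subset R_1$ is a rational block of type $J_1\cap tJ_2t$. By Step 1 this is a union of strata.

\emph{Step 3.} Let $\cS(Y)$ be the smallest family of irreducible closed sets which contains $Y$ and has the following properties:
\begin{enumerate}
\item[(a)] With $Z$, it contains the irreducible components of every $L_s(Z)$.
\item[(b)] With two disjoint terminal members $R_1,R_2$, it contains the irreducible components of $E(R_1,R_2)$.
\end{enumerate}
By Steps 1 and 2, all its members are strata. It is stable under $G^F$. The same statements hold for $\cS(Y')$.

The type of a line is constant in a connected family. So the sets in (a) are the sets swept out by the maximal irreducible families of lines in $Z$, and this description does not mention types. Therefore $\phi$ maps $\cS(Y)$ onto $\cS(Y')$. Since $G^F$ and $G'^F$ are transitive on rational points, it remains to show that $\cS(Y)$ contains a point.

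Let $R_1\in\cS(Y)$ have minimal dimension. It is terminal by (a), so it is a rational block of some type $J$. We have $J\neq S$ because $w\neq w_0$. Suppose that $J\neq\emptyset$. Choose $t\in S\setminus J$ which does not commute with all of $J$. Take a rational $t$-line through a rational point of $R_1$, and let $R_2$ be the block of type $J$ through another rational point of this line. Then $R_2$ is a $G^F$-translate of $R_1$, disjoint from it. The set $E(R_1,R_2)$ is not empty, and it lies in a block of type $J\cap tJt\neq J$. By (b), this contradicts the choice of $R_1$.
\end{proof}

\section{Main results on automorphisms}

We begin with the isomorphism problem for split groups.

\begin{theorem}\label{t:iso}
Let $G$ and $G'$ be split simple groups of adjoint type over $\F_q$ and $\F_{q'}$, and assume $(*)$ for $G$. Let $w\neq w_0$ and $w'$ have full support, and let $\phi:\oX(w)\to\oX(w')$ be an isomorphism. Assume one of the following:
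\begin{enumerate}
\item $\phi$ pulls back some ample homogeneous class to a homogeneous class.
\item $w$ is thick.
\end{enumerate}
Then $q=q'$, and $\phi$ is induced by a unique isomorphism $G\to G'$ over $\F_q$. This isomorphism carries $w$ to $w'$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:NS}(2), the second hypothesis implies the first. By Lemmas \ref{l:rho} and \ref{l:points}, $\phi$ gives a bijection on lines and a bijection $\cB^F\to\cB'^F$. A line is rational if and only if it contains a rational point. So the rational lines correspond, and counting their rational points gives $q=q'$.

Consider the composite isogeny given by Lemma \ref{l:tits}. On each rational line it induces a purely inseparable map, say of degree $p^a$, which agrees with the isomorphism $\phi$ on rational points. In suitable coordinates this says that $z^{p^a}=z$ for all $z\in\F_q$. So $p^a$ is a power of $q$.

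For a long simple root we have $a=j$, and hence $j=0$. If $\psi$ were of the second kind, a short simple root would give $q=p$. Then $q$ would be the multiplicity of an edge, which $(*)$ excludes. Thus $\psi:G\to G'$ is an isomorphism over $\F_q$.

The morphism $\psi^{-1}\phi:\oX(w)\to\cB$ maps each rational line isomorphically to itself and fixes $q+1$ of its points. So it is the inclusion on these lines, and hence on $\oX(w)$ by Theorem \ref{t:rigid}. It follows that $\psi$ carries $w$ to $w'$. Uniqueness holds because an automorphism of $G$ fixing all rational Borel subgroups is trivial.
\end{proof}

\begin{theorem}\label{t:aut}
Assume that $G$ is split, that $(*)$ holds, and that $w\neq w_0$ has full support. Put $Y=\oX(w)$. Then we have
\begin{enumerate}
\item The stabiliser in $\Aut(Y)$ of any ample homogeneous class is $A_w$.
\item Let $\Gamma\subset\Aut(Y)$ be a subgroup containing $G^F$ whose image in $GL(N^1(Y))$ is finite. Then $\Gamma\subset A_w$. In particular, either $\Aut(Y)=A_w$, or $\Aut(Y)$ acts on $N^1(Y)$ through an infinite group.
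\item If $w$ is thick, then $\Aut(Y)=A_w$.
\end{enumerate}
\end{theorem}

\noindent In (1), and in Theorem 1.1(1), the class is taken to be $\Omega_w$-invariant, as $\rho$ is. For an arbitrary ample homogeneous class $\lambda$, the group $\Omega_w$ is to be replaced by the stabiliser of $\lambda$ in it.

\begin{proof}
The automorphisms of $G$ over $\F_q$ which fix $w$ form the group $A_w$. So (1) and (3) follow from Theorem \ref{t:iso}. In (2), averaging gives a $\Gamma$-invariant ample class. It is homogeneous by Lemma \ref{l:NS}(1), and Theorem \ref{t:iso} applies again.
\end{proof}

For non-split groups we prove the following extension theorem.

\begin{theorem}\label{t:twisted}
Assume that $(*)$ holds and that $w$ is thick. Then every automorphism of $Y=\oX(w)$ is induced by an automorphism of $G$.
\end{theorem}
\begin{proof}
Let $\phi\in\Aut(Y)$. By Lemma \ref{l:NS}(2), the monoid of numerical classes of effective one-cycles on $Y$ is freely generated by the classes of lines. So $\phi$ maps $s$-lines to $\sigma(s)$-lines, for a permutation $\sigma$ of $S$. It maps each block of type $J$ contained in $Y$ into a block of type $\sigma(J)$.

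All types with two elements occur in $Y$. Comparing dimensions, we see that $\sigma$ preserves the Coxeter diagram, and hence that blocks are mapped onto blocks. The integer $\langle\alpha_s,\alpha_t^\vee\rangle$ is the degree on a $t$-line of the relative tangent bundle of the fibration by $s$-lines. It can be read off on a block of type $\{s,t\}$, so $\sigma$ preserves the Dynkin diagram. After composing with an automorphism of $G$, we have an embedding $\phi:Y\to\cB$ which preserves the types of blocks.

Call a rational block a \emph{panel} if its type is one $F$-orbit. A panel is a product of projective lines or the flag variety of $PGL_3$. Two rational points are joined by a minimal chain of lines lying in panels. Hence $\phi$ preserves the relative positions of rational points.

Let $x_0=B/B$ and $y_0=\dot w_0B/B$. After composing with an element of $G$, we may assume that $\phi$ fixes $x_0$ and $y_0$. On each panel through $x_0$, it fixes $x_0$ and the projection of $y_0$, so it acts as an element of $T$. The simple roots are coordinates on $T$. So after composing with one element of $T$, we may assume that $\phi$ is the identity on all panels through $x_0$.

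We now follow the argument of \cite[Theorem 4.1.1]{Ti}. Call a rational point \emph{good} if $\phi$ fixes the rational points of all panels through it. Suppose that $x$ is good and that $y$ is a fixed rational point opposite to $x$. Each rational point of a panel through $y$ is the projection of a rational point of the opposite panel through $x$. So $y$ is good.

Next, let $x'$ be a rational point of a panel through $x$. The opposite panel through $y$ has at least three rational points, so one of them, $y'$, is opposite to both $x$ and $x'$. Then $y'$ is good, and therefore so is $x'$. Starting from $(x_0,y_0)$, we find that all rational points are fixed.

A type-preserving automorphism of a panel which fixes its rational points is trivial. The panels contain all strata of dimension at most one. So Theorem \ref{t:rigid} shows that $\phi$ is the inclusion.
\end{proof}

\begin{remark}\label{r:thick}
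Let $G=PGL_m$ be split, with $m\geq3$. A permutation $w$ lies above $s_is_{i+1}s_i$ if and only if neither $w$ nor $w^{-1}$ maps $\{1,\dots,i\}$ into $\{1,\dots,i+1\}$. So the proportion of elements which are not thick is at most $2\sum_{i=1}^{m-2}(i+1)/\binom mi=O(1/m)$.
\end{remark}

\begin{remark}\label{r:infinite}
Some hypothesis is needed in Theorem \ref{t:aut}(3). For $PGL_3$, the surface $Y=\oX(s_1s_2)$ is the blow-up of $\mathbb P^2$ at all its rational points. We use a construction of a familiar kind (compare \cite{Hb}).

A general pencil of cubics has nine distinct base points and no reducible member. Blowing up these points gives an elliptic surface with Mordell--Weil rank $8$, which has a translation of infinite order. Suppose that $\F_q$ contains a field of definition of these data. A power of the translation fixes all $\F_q$-points of the elliptic surface, so it lifts to $Y$. Thus $\Aut(Y)$ is infinite.
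\end{remark}

\section{Differential forms on $X(w)$}

From now on $q$ is arbitrary and $G$ need not be split. Let $\widetilde G$ be the simply connected cover of $G$. Put $\cL=\cL((q-1)\rho)$ and $V=H^0(\cB,\cL)$. This is the Steinberg module. It has dimension $q^N$ and is irreducible under $\widetilde G^F$ (see \cite{St}). For $x\in\cB$, let $\cB_x$ be the scheme-theoretic fibre $F^{-1}(Fx)$. Then the restriction map
\begin{equation}\label{e:st}
V\longrightarrow H^0(\cB_x,\cL)
\end{equation}
is an isomorphism (see \cite[II, 3.18]{Ja}).

For a smooth variety $X$, let $C$ be the Cartier operator on the canonical sheaf $\omega_X$. It is the duality trace of the absolute Frobenius map (see \cite[\S1.3]{BK}). Put
\[
\Lambda(X)=\{\eta\in H^0(X,\omega_X):C\eta=\eta\}.
\]
This is a vector space over $\F_p$. For $GL_m$, the following lemma is close to results of Grosse-Kl\"onne \cite{GK} and Wang \cite{Wa}.

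\begin{lemma}\label{l:forms}
Let $w$ have full support and put $X=X(w)$. There is a $\widetilde G^F$-equivariant isomorphism $\cL|_X\simeq\omega_X$ under which $V$ maps isomorphically onto the $k$-span of $\Lambda(X)$.
\end{lemma}
\begin{proof}
Extend a reduced expression $w=s_1\cdots s_n$ to a reduced expression $w_0=s_1\cdots s_N$. For $0\le j\le N$, let
\[
Z_j=\{(x_0,\dots,x_j):\pos(x_{i-1},x_i)\le s_i\text{ for all }i,\ x_j=Fx_0\}.
\]
This is a smooth projective variety. The equations $x_{i-1}=x_i$ define a normal crossing divisor $D_j$ with complement $X(s_1\cdots s_j)$ (see \cite[\S9]{DL}).

By Hansen's formula \cite[Proposition 1]{Hn}, $\omega_{Z_N}(D_N)$ is the pull back of $\cL$ by the birational morphism $x_0:Z_N\to\cB$. This identification is equivariant, since $\widetilde G^F$ is generated by unipotent elements and has no non-trivial character in $k^*$. Thus $H^0(Z_N,\omega(D_N))=V$, and $C$ acts on $V$.

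Taking Poincar\'e residues along $Z_N\supset Z_{N-1}\supset\cdots\supset Z_0$ identifies $\omega_{Z_j}(D_j)$ with $x_0^*\cL$. The resulting maps $V\to H^0(Z_j,\omega(D_j))$ commute with $C$. They are non-zero, hence injective. On the finite set $Z_0$, the operator $C$ takes $p$-th roots. So the $p^{-1}$-linear operator $C$ is bijective on $V$, and $V$ has a basis of fixed vectors. Therefore $V$ embeds in the span of $\Lambda(X)$.

It remains to show that $\dim_{\F_p}\Lambda(X)\le q^N$. Let $X^\circ\subset X$ be the open set where $x_0,\dots,x_n$ all lie in $U^-B/B$. Let $y_i$ parametrise the root subgroup of $-\alpha_{s_i}$. Then
\[
X^\circ=\{(g,t)\in U^-\times\mathbb G_m^n:g^{-1}F(g)=y_1(t_1)\cdots y_n(t_n)\}.
\]
This is a torsor over $\mathbb G_m^n$ under the $p$-group $(U^-)^F$, of order $q^N$. The invariants of this group in $\Lambda(X^\circ)$ form $\Lambda(\mathbb G_m^n)$. Put $\theta=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_n}{t_n}$. Since $C(\sum c_at^a\theta)=\sum c_{pa}^{1/p}t^a\theta$, we have $\Lambda(\mathbb G_m^n)=\F_p\theta$.

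A representation of a finite $p$-group over $\F_p$ with one-dimensional invariants embeds in the regular representation. So $\Lambda(X^\circ)$, and with it $\Lambda(X)$, has dimension at most $q^N$.
\end{proof}

For $y\in\cB$, evaluation at $y$ is a linear form $e_y\in V^*$, defined up to a scalar. By \eqref{e:st}, $V^*$ is a module over $\mathcal O(\cB_x)$ for every $x$.

\begin{lemma}\label{l:support}
The annihilator of $e_y$ in $\mathcal O(\cB_x)$ has codimension $q^{\ell(\pos(x,y))}$.
\end{lemma}
\begin{proof}
Translating by $\widetilde G$, we may assume that $x=B/B$ and $y=\dot uB/B$. Then $e_x$ is a highest weight vector of $V^*$, of weight $(q-1)\rho$, and $e_y=\dot ue_x$.

Let $u=s_1\cdots s_l$ be reduced, and put $\beta_j=s_1\cdots s_{j-1}\alpha_{s_j}$. Let $z_j$ parametrise the root subgroup of $-\beta_j$. The map
\[
(t_1,\dots,t_l)\longmapsto z_l(t_l)\cdots z_1(t_1)x
\]
is an immersion of affine space in $\cB$. Its image meets $\cB_x$ in the subscheme
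\[
\Sigma=\operatorname{Spec}k[t_1,\dots,t_l]/(t_1^q,\dots,t_l^q).
\]

The vector $\dot s_1\cdots\dot s_{j-1}e_x$ is a highest weight vector of weight $q-1$ for the $SL_2$ attached to $\beta_j$. Hence the coefficient of $(t_1\cdots t_l)^{q-1}$ in $z_l(t_l)\cdots z_1(t_1)e_x$ is a non-zero multiple of $e_y$. In other words, $e_y$ restricts a section to $\Sigma$ and takes its top coefficient. This linear form vanishes on no non-zero ideal of $\mathcal O(\Sigma)$. So its annihilator is the ideal of $\Sigma$, which has codimension $q^l$.
\end{proof}

\section{Main result on inseparable morphisms}

Suppose that $w=uv$ and $w'=vF(u)$, with $\ell(w)=\ell(w')=\ell(u)+\ell(v)$. For $x\in X(w)$ there is a unique point $y$ with $\pos(x,y)=u$ and $\pos(y,Fx)=v$. The map $x\mapsto y$ is the \emph{cyclic shift} $\sigma_u:X(w)\to X(w')$. It is $G^F$-equivariant, and $\sigma_v\sigma_u=F$.

\begin{theorem}\label{t:shift}
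Let $w,w'$ have full support and the same length $n$. Let $f:X(w)\to X(w')$ be a $G^F$-equivariant morphism, and suppose that $F=g\circ f$ for some morphism $g:X(w')\to X(Fw)$. Then $f$ is a cyclic shift.
\end{theorem}
\begin{proof}
The three varieties are smooth and irreducible of dimension $n$, and $F$ is finite and bijective of degree $q^n$. Hence $f$ and $g$ are finite, flat and bijective, and $g$ is equivariant. The fibres of $f$ lie in the fibres of $F$. So do those of $g$. Indeed, if $f'$ is the Galois conjugate of $f$ with $Ff=f'F$, then $F=f'g$ on $X(w')$.

The duality traces $\Tr_f$ and $\Tr_g$ on top forms commute with $C$. By Lemma \ref{l:forms} they induce equivariant endomorphisms of $V$, which are scalars by Schur's lemma. Their composite is $\Tr_F$. Up to the Galois identification of $X(Fw)$ with $X(w)$, this is a power of $C$, so it is injective on $\Lambda(X(w))$. Therefore both scalars are non-zero.

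Let $x\in X(w)$, put $y=f(x)$, and let $\Sigma=f^{-1}(y)\subset\cB_x$. By duality for the finite flat morphism $f$, the pairing
\[
\mathcal O(\Sigma)\times H^0(\Sigma,\omega_{X(w)})\longrightarrow\omega_{X(w')}|_y,\qquad(a,\eta)\longmapsto\Tr_f(a\eta)(y)
\]
is perfect. On $V$, the form $\eta\mapsto\Tr_f(\eta)(y)$ is a non-zero multiple of $e_y$. So the annihilator of $e_y$ in $\mathcal O(\cB_x)$ is the ideal of $\Sigma$. Lemma \ref{l:support}, and the same argument for $g$, now give
\[
\deg f=q^{\ell(\pos(x,y))},\qquad\deg g=q^{\ell(\pos(y,Fx))}.
\]

Let $u=\pos(x,y)$ and $v=\pos(y,Fx)$ for general $x$. Then $\ell(u)+\ell(v)=n$. Since $\pos(x,Fx)=w$ has length $n$, we get $w=uv$. Since $\pos(Fx,Fy)=F(u)$ and $\pos(y,Fy)=w'$ has length $n$, we get $w'=vF(u)$. Thus $f=\sigma_u$ on a dense open set, and hence everywhere.
\end{proof}

\begin{remark}
Several questions are not settled here. We do not know the full list of elements $w$ for which $\Aut(\oX(w))$ is infinite, and our automorphism theorems omit $q=2$ and $G_2$ over $\F_3$. For non-split $G$, Theorem \ref{t:twisted} reduces the problem to the stabiliser of $\oX(w)$ in $\Aut(G)$, which we have not computed. Finally, Theorem \ref{t:shift} does not cover morphisms through which only a higher power of $F$ factors.
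\end{remark}

\end{document}
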